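\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\der}{\partial}
\newcommand{\mcl}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\DC}{{\rm DC}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sch}{Sch}

\begin{document}

\title[Supersonic flows in infinitely long cylinders]{Shock-free supersonic flows of the Euler-Poisson system in infinitely long cylinders}
\author{Claude}
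\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth supersonic solutions of the steady Euler-Poisson system in an infinitely long circular cylinder that depend on both the axial and the radial variable. For almost every radius, we first show that such solutions bifurcate from a dense set of the one-dimensional periodic supersonic flows, however large their amplitude. We then show that they bifurcate from electrically neutral columnar supersonic flows, with no smallness condition on the shear, the swirl or the entropy gradient. The solutions are periodic along the axis, and they solve a quasi-linear hyperbolic-elliptic system with small divisors. The proof combines a global straightening of the Mach lines, a Nash-Moser iteration, and a spectral analysis of the background flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A steady gas of electrons moving through immobile ions of density $b>0$ obeys the Euler-Poisson system
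\begin{equation}\label{EP}
\left\{\begin{aligned}
&\dv(\rho\bu)=0,\\
&\dv(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
&\dv(\rho\bu B)=\rho\bu\cdot\nabla\Phi,\\
&\Delta\Phi=\rho-b.
\end{aligned}\right.
\end{equation}
The unknown $U=(\rho,\bu,p,\Phi)$ consists of the density, the velocity, the pressure and the electric potential. The gas is polytropic with exponent $\gamma>1$. Its entropy, sound speed and Bernoulli function are
\[
S=\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}},\qquad B=\frac{|\bu|^2}{2}+\frac{c^2}{\gamma-1}.
\]
In a smooth flow, $S$ and $\mcl K:=B-\Phi$ are constant on streamlines. When $\bu\cdot\be_1>c$, the system couples a quasi-linear hyperbolic equation, in which $x_1$ plays the role of time, to an elliptic equation.

Bae, Duan, Xiao and Xie \cite{BDXX} constructed two-dimensional supersonic solutions of \eqref{EP} near one-dimensional ones. Bae and Park treated potential flows in a three-dimensional box \cite{BP21}. In \cite{BP} they went on to potential flows in a cylinder of arbitrary cross section, and to axisymmetric flows with small vorticity in a circular cylinder. Other geometries are studied in \cite{Park,WZ,WZ2,XZ}. All of these results concern nozzles of finite length, and in \cite{BDXX,BP21,BP} the basic energy estimate puts an upper bound on that length. Yet many of the one-dimensional background flows are periodic in $x_1$, and so they exist on the whole line \cite{LX}. It is then natural to ask whether a multidimensional supersonic flow can stay smooth in a straight nozzle of infinite length.

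There is reason for doubt. Without the electric field, every non-constant small irrotational perturbation of a uniform supersonic flow in a straight planar channel breaks down at a finite distance, by the theorem of Lax \cite{Lax}. Breakdown can be prevented by expansion of the nozzle \cite{WX} or, for unsteady plasmas in the whole space, by dispersive decay \cite{Guo}. A straight cylinder offers neither mechanism. Compare \cite{Zheng}, where the unsteady problem on a torus is solved for long but finite times.

The purpose of this paper is to answer the question affirmatively in circular cylinders. Our first result concerns the periodic background flows of \cite{BP}. For almost every radius, each of them is a limit of smooth irrotational supersonic flows in the infinite cylinder that are not one-dimensional. This includes backgrounds that come arbitrarily close to the sonic speed. Our second result concerns flows with large vorticity. Given any neutral columnar supersonic profile, and for almost every radius, infinitely many families of smooth global flows with nonzero radial velocity bifurcate from it. We know of no earlier smooth supersonic solution of \eqref{EP} in an infinite straight nozzle with $x_1$-independent $b$ that varies both along and across the nozzle.

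The solutions are periodic in $x_1$. This leads to small divisors, as for semilinear wave equations \cite{CW}, but here the nonlinearity enters the highest derivatives. We use coordinates in which the Mach lines, reflected any number of times at the wall, are straight. They exist when a certain circle map has a Diophantine rotation number. A device of this kind was used by Iooss and Plotnikov \cite{IP} for water waves, and by Berti, Feola, Procesi and Terracina \cite{BFPT} for linear Klein-Gordon equations on the circle. The circle map is linearized by Herman's method \cite{Herman}. Once the potential is eliminated, what remains is a wave operator plus a nonlocal operator that is bounded but not small. We control it by estimating products of pairs of small divisors, an idea taken from \cite{BB}; see also \cite{PT}. It then remains to verify the nondegeneracy conditions on large backgrounds. For one-dimensional backgrounds, this is done by comparing the uniform flow with the sonic limit and by counting lattice points on a hyperbola. For related constructions in fluid dynamics, see \cite{TY} on one-dimensional nonlinear sound waves and \cite{FMM} on steady incompressible flows in a channel.

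Section \ref{sec-main} contains the main theorems. In Section \ref{sec-bif}, we reformulate the problem and prove a bifurcation theorem. It is applied to potential flows in Section \ref{sec-pot} and to flows with vorticity in Section \ref{sec-vor}. The lemma on circle maps is proved in Appendix \ref{app}.

\section{Main Theorems}\label{sec-main}

Write $x=(x_1,x')$, $r=|x'|$, $\be_r=x'/r$, and let $\mcl D$ be the unit disc in $\R^2$. For $R>0$, set $\Omega_R:=\R\times R\mcl D$.

\begin{problem}\label{prob}
Find an axisymmetric solution $U\in C^\infty(\ol{\Omega_R})$ of \eqref{EP} with the following properties:
\begin{itemize}
\item[(i)] (Boundary conditions) $\bu\cdot\be_r=0$ and $\der_r\Phi=0$ on $\der\Omega_R$.
\item[(ii)] (Supersonic speed) $\rho>0$, $p>0$ and $\bu\cdot\be_1>c$ in $\ol{\Omega_R}$.
\item[(iii)] (Periodicity) $U$ is periodic in $x_1$.
\item[(iv)] (Radial motion) $\bu\cdot\be_r\not\equiv0$.
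\end{itemize}
\end{problem}

By (i), (iv) and the conservation of mass, a solution depends on both $x_1$ and $x'$. We call a measurable set $\mcl E\subset(0,1)$ \emph{thick} if $|(0,\eps)\setminus\mcl E|=o(\eps)$ as $\eps\to0$.

\subsection{Potential flows}
Fix $J_0,S_0>0$. Set $\rho_s:=(J_0^2/(\gamma S_0))^{1/(\gamma+1)}$ and $u_s:=J_0/\rho_s$. As in \cite{BP}, assume that $b\equiv b_0\in(0,\rho_s)$, so that $u_*:=J_0/b_0>u_s$. One-dimensional flows with $\bar\rho\bar u=J_0$, $S=S_0$ and $\mcl K=0$ are governed by
\begin{equation}\label{ode}
\bar u(1-M^{-2})\bar u'=\bar E,\qquad \bar E'=\frac{J_0}{\bar u}-b_0,
\end{equation}
where $\bar E=\bar\Phi'$ and $M^2=\bar u^2/\bar c^2=(\bar u/u_s)^{\gamma+1}$. This system conserves
\begin{equation}\label{energy}
\tfrac12\bar E^2+\mcl H(\bar u),\qquad \mcl H(u):=b_0\int_{u_*}^u(w-u_*)\Bigl(1-\Bigl(\frac{u_s}{w}\Bigr)^{\gamma+1}\Bigr)dw.
\end{equation}
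The function $\mcl H$ decreases on $[u_s,u_*]$ and increases to infinity on $[u_*,\infty)$. Hence the level sets with values in $(0,\mcl H(u_s))$ are closed orbits in the supersonic region $\bar u>u_s$.

\begin{definition}[Periodic background solutions]
For $a\in(b_0,\rho_s)$, let $\bar U_a$ be the one-dimensional flow with $(\bar\rho,\bar E)(0)=(a,0)$, and let $L(a)$ be its least period.
\end{definition}

Each $\bar U_a$ is even in $x_1$. Up to translation, these are all the non-constant periodic supersonic solutions of \eqref{ode}.

\begin{theorem}[Potential flows]\label{thm-pot}
Fix $\gamma>1$, $J_0,S_0>0$ and $b_0\in(0,\rho_s)$. For almost every $R>0$, there is a dense set $\mcl A_R\subset(b_0,\rho_s)$ with the following property. For each $a\in\mcl A_R$ there are an integer $N\ge1$, a thick set $\mcl E$ and constants $C_s$ such that, for every $\eps\in\mcl E$, Problem \ref{prob} has an irrotational solution $U_\eps$ with $S\equiv S_0$, $\mcl K\equiv0$ and mass flux $\pi R^2J_0$. It has period $NL(a_\eps)$ for some $a_\eps=a+O(\eps)$, and
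\begin{equation}\label{est-pot}
\|U_\eps-\bar U_{a_\eps}\|_{C^s(\ol{\Omega_R})}\le C_s\eps\quad(s=0,1,2,\dots),\qquad \sup|\bu_\eps\cdot\be_r|\ge\frac{\eps}{C_0}.
\end{equation}
In particular, for almost every $R$, every $\bar U_a$ with $b_0<a<\rho_s$ is a limit in $C^\infty_{\rm loc}(\ol{\Omega_R})$ of solutions of Problem \ref{prob}.
\end{theorem}

\subsection{Nonzero vorticity flows}

\begin{definition}[Columnar background solutions]\label{def-col}
Let $b,\bar p,\bar u,\varpi\in C^\infty(\ol{\mcl D})$ be radial functions with
\[
b>0,\qquad \bar p>0,\qquad \nabla\bar p=b\varpi^2x',\qquad \bar u>\bar c:=\sqrt{\gamma\bar p/b}.
\]
We denote by $\bar U$ the flow $(b,\ \bar u\be_1+\varpi\,(x')^\perp,\ \bar p,\ 0)$ evaluated at $x'/R$. It solves \eqref{EP} in $\Omega_R$ with ion density $b(x'/R)$.
\end{definition}

The function $b$ may be constant. No smallness is imposed on $\nabla\bar u$, $\varpi$ or $\nabla b$.

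\begin{theorem}[Nonzero vorticity flows]\label{thm-vor}
Fix $\gamma>1$ and profiles as in Definition \ref{def-col}. For almost every $R>0$, there is a sequence of positive numbers $L_n\to0$ with the following property. For each $n$ there are a thick set $\mcl E$ and constants $C_s$ such that, for every $\eps\in\mcl E$, Problem \ref{prob} has a solution $U_\eps$ of period $L_n+O(\eps)$ with
\begin{equation}\label{est-vor}
\|U_\eps-\bar U\|_{C^s(\ol{\Omega_R})}\le C_s\eps\quad(s=0,1,2,\dots),\qquad \sup|\bu_\eps\cdot\be_r|\ge\frac{\eps}{C_0}.
\end{equation}
The flows $U_\eps$ and $\bar U$ have the same mass flux. In both of them, $S$, $\mcl K$ and the angular momentum density are the same functions of the stream function.
\end{theorem}

\begin{remark}
The estimates \eqref{est-pot} and \eqref{est-vor} are of the type proved in \cite{BP}, but they hold on the whole infinite cylinder. They concern particular families of flows. We do not claim that all small entrance data produce a global smooth flow. Nor do we treat the exceptional radii and amplitudes, or non-circular cross sections.
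\end{remark}

\section{A bifurcation theorem}\label{sec-bif}

\subsection{Reformulation of Problem \ref{prob}}
We replace $x'$ by $Rx'$ and write $\der_1:=R\,\der_{x_1}$. From now on, $\nabla$, $\dv$ and $\Delta$ act on $x'\in\mcl D$. The fluid equations keep their form, and the Poisson equation becomes $(\der_1^2+\Delta)\Phi=R^2(\rho-b)$. A \emph{radial field} is a field $wx'$ with $w$ a radial function.

For both kinds of background, $\bar\rho\bar u$ is independent of $x_1$. Let $\bar X$ be the radial field with $\dv\bar X=\bar\rho\bar u$, and put $\bar\psi=x'\cdot\bar X$. Smooth radial functions are smooth functions of $r^2$ \cite{Whitney}, and $d\bar\psi/d(r^2)>0$. So there are smooth functions $S,\mcl K,\ell$ on $\R$ such that the background has entropy $S(\bar\psi)$, invariant $B-\Phi=\mcl K(\bar\psi)$, and angular momentum density $\bar\psi\ell(\bar\psi)$. For $\bar U_a$, these functions are the constants $S_0,0,0$.

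Given a radial field $Y$, set $X=\bar X+Y$ and $\psi=x'\cdot X$. Let $\mcl P(x',Y,m,q,\Phi)$ be the critical value of
\[
\rho\mapsto\frac{m^2+|q|^2}{2\rho}+\rho\Bigl(\Phi+\mcl K(\psi)-\frac12\ell(\psi)^2|X|^2\Bigr)-\frac{S(\psi)\rho^\gamma}{\gamma-1}
\]
at the critical point $\rho$ near $\bar\rho$. Since $\bar u\ne\bar c$, this point is nondegenerate. Thus $\rho$ and $\mcl P$ are smooth functions of all their arguments near the background values, with no singularity on the axis. We take $m=\dv X$ and $q=\der_1Y$, and define
\begin{equation}\label{ansatz}
\bu=\frac{m\be_1-q}{\rho}+\ell(\psi)X^\perp,\qquad p=S(\psi)\rho^\gamma .
\end{equation}
The axial and radial velocities satisfy $r\rho(u_1,u_r)=(\der_r\psi,-\der_1\psi)$, and the equation for the critical point reads $B-\Phi=\mcl K(\psi)$. Hence the equations of mass, energy and angular momentum hold. We also have $\mcl P_m=u_1$, $\mcl P_q=-u_r\be_r$, $\mcl P_\Phi=\rho$ and
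\[
\mcl P_Y\cdot\be_r=r\rho\Bigl(\mcl K'-\frac{\rho^{\gamma-1}}{\gamma-1}S'-\frac{(\psi\ell)(\psi\ell)'}{r^2}\Bigr).
\]
Divide the axial and radial momentum equations by $\rho$, and subtract the gradient of $B-\Phi=\mcl K(\psi)$. They become
\[
\frac{\mcl P_Y\cdot\be_r-\der_ru_1+\der_1u_r}{r\rho}\,(\der_1\psi,\der_r\psi)=0.
\]
So, for the flows \eqref{ansatz}, the system \eqref{EP} is equivalent to
\begin{equation}\label{EL}
\nabla\mcl P_m+\der_1\mcl P_q-\mcl P_Y=0,\qquad(\der_1^2+\Delta)\Phi=R^2(\rho-b).
\end{equation}

Next we introduce an angle $t\in\T:=\R/2\pi\Z$ with $\der_1=\kappa\der_t$, and a bifurcation parameter $\nu$. Put $\sigma:=(\bar u^2/\bar c^2-1)^{1/2}$.
\begin{itemize}
\item[(P)] For the periodic backgrounds, we fix an integer $N\ge1$ and set $\nu=a$,
\[
\Theta(a):=\int_0^{L(a)}\frac{dx_1}{\sigma},\qquad t=\frac{2\pi}{N\Theta}\int_0^{x_1}\frac{dx_1}{\sigma},\qquad\kappa=\frac{2\pi R}{N\Theta\sigma}.
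\]
\item[(C)] For a columnar background, $\nu=\kappa>0$ is a constant and $t=\kappa x_1/R$.
\end{itemize}
In both cases, $\kappa$ and the background potential $\bar\Phi$ are smooth functions of $(t,R,\nu)$, even in $t$. Moreover, $\kappa\sigma$ is independent of $t$. We set
\[
\bar\alpha(R,\nu):=\int_0^1\kappa\sigma\,dr .
\]

Let $Q=\T\times\mcl D$, with $L^2$ product $\langle\cdot,\cdot\rangle$. Let $\mcl Y$ be the space of smooth pairs $Z=(Y,\vphi)$ of a radial field and a radial function on $\ol Q$. Let $\mcl X\subset\mcl Y$ be the subspace defined by
\begin{equation}\label{bc}
Y=0,\quad\der_r\vphi=0\qquad\text{on }r=1.
\end{equation}
The subscript $e$ indicates pairs that are even in $t$. With $\Phi=\bar\Phi+R\vphi$, the equations \eqref{EL} say that $F(Z;R,\nu)=0$, where $F:\mcl X\to\mcl Y$ is the $L^2$ gradient, defined for small $Z$, of
\begin{equation}\label{action}
\int_Q\Bigl\{b\Phi-\mcl P(x',Y,\dv X,\der_1Y,\Phi)-\frac{(\der_1\Phi)^2+|\nabla\Phi|^2}{2R^2}\Bigr\}\frac{dt\,dx'}{\kappa}.
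\end{equation}
We have $F(0;R,\nu)=0$. Since $\mcl P$ is even in $q$, $F$ commutes with $t\mapsto-t$. The derivative $D_ZF$ is symmetric on $\mcl X$. Differentiating the equation for $\rho$, we find that $\mcl L_0:=D_ZF(0;R,\nu)$ has the quadratic form
\begin{equation}\label{L0}
\begin{split}
\int_Q\Bigl\{&h_1(\dv Y)^2+2({\bf g}_1\cdot Y)\dv Y+g_0|Y|^2-\frac{|\der_1Y|^2}{\bar\rho}\\
&-2R\vphi\,\mcl MY+R^2h_3\vphi^2-|\nabla\vphi|^2-(\der_1\vphi)^2\Bigr\}\frac{dt\,dx'}{\kappa},
\end{split}
\end{equation}
where
\[
(h_1,h_2,h_3)=\frac{(\bar c^2/\bar\rho,\ \bar u,\ \bar\rho)}{\bar u^2-\bar c^2},\qquad\mcl MY=h_2\dv Y+{\bf g}_2\cdot Y.
\]
The smooth radial coefficients $g_0,{\bf g}_1,{\bf g}_2$ vanish in case (P). They depend only on $x'$ in case (C).

We write $\|\cdot\|_s$ for the norm of $C^s(\ol Q)$. The next proposition is a small divisor counterpart of the Crandall-Rabinowitz theorem \cite{CR}.

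\begin{proposition}\label{prop-bif}
Let $I\subset(0,\infty)$ be a compact interval. Let $\nu_0(R)$ and $Z_0(R)=(Y_0,\vphi_0)\in\mcl X_e$ be smooth in $R\in I$, with $\mcl L_0Z_0=0$ at $\nu=\nu_0(R)$. Assume that, at $\nu=\nu_0(R)$:
\begin{itemize}
\item[(H1)] for almost every $R\in I$, each even radial $C^2$ solution of $\mcl L_0Z=0$ and \eqref{bc} is a multiple of $Z_0$;
\item[(H2)] $\langle\der_\nu\mcl L_0\,Z_0,Z_0\rangle\ne0$ on $I$;
\item[(H3)] $\frac{d}{dR}\bar\alpha(R,\nu_0(R))\ne0$ on $I$.
\end{itemize}
Then, for almost every $R\in I$, there is a thick set $\mcl E$ such that $F(Z;R,\nu)=0$ has a solution $(Z_\eps,\nu_\eps)\in\mcl X_e\times\R$ for each $\eps\in\mcl E$, with
\[
\|Z_\eps-\eps Z_0\|_s\le C_s\eps^2\quad\text{for all }s,\qquad|\nu_\eps-\nu_0|\le C\eps .
\]
\end{proposition}

If $\der_tY_0\not\equiv0$ and $\eps$ is small, then \eqref{ansatz} turns $Z_\eps$ into a solution of Problem \ref{prob} that satisfies \eqref{est-pot} or \eqref{est-vor}. Its mass flux is that of the background, because $Y=0$ on the wall.

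\subsection{Outline of the proof}
For $v=(Z,\nu)\in\mcl X_e\times\R$, define
\[
\mcl F(v;R,\eps):=\bigl(\eps^{-1}F(\eps Z;R,\nu),\ \langle Z-Z_0,Z_0\rangle\bigr)\in\mcl Y_e\times\R .
\]
This map is smooth up to $\eps=0$, where it vanishes at $v_0:=(Z_0,\nu_0)$. Its derivative in $v$ is
\begin{equation}\label{bordered}
\mf L(\dot Z,\dot\nu)=\bigl(\mcl L\dot Z+\dot\nu\,\eps^{-1}\der_\nu F(\eps Z),\ \langle\dot Z,Z_0\rangle\bigr),\qquad\mcl L:=D_ZF(\eps Z;R,\nu).
\end{equation}
We bring $\mcl L$ to a normal form in \S\ref{ss-nf}, and invert $\mf L$ under two nonresonance conditions in \S\ref{ss-inv}. In \S\ref{ss-meas} we estimate the measure of the resonant radii. Newton's method is carried out in \S\ref{ss-NM}.

A \emph{state} is a triple $(v,R,\eps)$ with $R\in I$, $0\le\eps\le\delta$ and $\|v-v_0(R)\|_d\le\delta$. Here $\delta$ is small, and $d$ is an absolute integer that will be increased finitely many times; states are always defined with its final value. The distance between two states is $\|v-\hat v\|_d+|R-\hat R|+|\eps-\hat\eps|$. A function that depends on the state is \emph{tame} if its $C^s$ norm is at most $C_s\omega_s$ for all $s$, where
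\[
\omega_s:=1+\|v\|_{s+d}.
\]
We use the interpolation inequalities, and the resulting estimates for products, compositions, inverses of diffeomorphisms and flows of vector fields \cite[Part II]{Hamilton}. These operations preserve tameness. They are also Lipschitz from bounded sets of $C^{s+1}$ to $C^s$, as long as the diffeomorphisms involved are uniformly nondegenerate.

Radial functions on $\ol Q$ are identified with functions of $(t,r)\in\T\times[-1,1]$ that are even in $r$. Dividing an odd function by $r$ costs one derivative, so $\Delta$ costs two derivatives in the variables $(t,r)$ as well. Interior estimates for the powers of $\der_t^2+\Delta$ then show that the $C^s$ norms in the two descriptions control each other, with a loss of derivatives independent of $s$.

\subsection{Straightening of the Mach lines}\label{ss-nf}
Fix a small $\varsigma>0$, on which all constants may depend, and set
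\[
\DC:=\{\alpha\in\R:\ |\alpha n-\pi l|\ge\varsigma n^{-3/2}\text{ for all integers }n\ge1\text{ and }l\}.
\]
This set is closed and $\pi$-periodic. Its complement has measure $O(\varsigma)$ in each period. A \emph{circle map} is a smooth $f:\R\to\R$ such that $f'>0$ and $f(t+2\pi)=f(t)+2\pi$. Let $\alpha(f):=\lim f^n(0)/(2n)$ be half of its rotation number.

\begin{lemma}\label{lem-circle}
There is $\delta_0>0$ such that the following holds for every circle map $f$ with $\|f'-1\|_{C^4}\le\delta_0$ and every $\alpha\in\DC$.
\begin{itemize}
\item[(a)] There are $\mu\in\R$ and a circle map $H$ with $H(0)=0$, $\frac12\le H'\le2$, and
\[
f(H(t))+\mu=H(t+2\alpha),\qquad\|H-{\rm id}\|_{C^s}\le C_s\|f'-1\|_{C^{s+4}}.
\]
\item[(b)] For any circle map $\hat f$, there is a point at which
\[
|\alpha(\hat f)-\alpha|\le|\hat f-f-\mu|\le4|\alpha(\hat f)-\alpha|.
\]
In particular, $\mu=0$ if $\alpha(f)=\alpha$.
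\item[(c)] If $H_i$ is given by {\rm(a)} for $f_i$ and $\alpha(f_i)\in\DC$, $i=1,2$, then $\|H_1-H_2\|_{C^s}\le C\|f_1-f_2\|_{C^{s+3}}$. Here $C$ depends on $s$ and on bounds for $\|f_i'\|_{C^{s+8}}$.
\end{itemize}
\end{lemma}

Consider the second variation of \eqref{action} in a direction $\dot Z=(wx',\dot\vphi)\in\mcl X$. We have $\dv(wx')=2w+rw_r$ and $r(2w+rw_r)^2=r^3w_r^2+2(r^2w^2)_r$. Integrating by parts the terms that contain $ww_r$ or $ww_t$, we get
\begin{equation}\label{hess}
\begin{split}
\langle\mcl L\dot Z,\dot Z\rangle={}&2\pi\iint\bigl(g^{rr}w_r^2+2g^{tr}w_tw_r+g^{tt}w_t^2+g^0w^2\bigr)r^3\,dr\,dt\\
&+2\langle\mcl B_1\dot\vphi,wx'\rangle-\int_Q\bigl((\der_1\dot\vphi)^2+|\nabla\dot\vphi|^2+R^2\mcl P_{\Phi\Phi}\dot\vphi^2\bigr)\frac{dt\,dx'}{\kappa}.
\end{split}
\end{equation}
Here $\mcl B_1$ is a first order operator with smooth coefficients, and
\[
g^{rr}=-\kappa^{-1}\mcl P_{mm},\qquad g^{tr}=-\mcl P_{mq}\cdot\be_r,\qquad g^{tt}=-\kappa\,\mcl P_{qq}[\be_r,\be_r].
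\]
The coefficient $g^{tr}$ is odd in $r$, and the others are even. The function $g^0$ is smooth, because only odd functions are divided by $r$ in computing it.

At $\eps=0$, we have $(g^{rr},g^{tr},g^{tt})=(h_1/\kappa,0,-\kappa/\bar\rho)$. So the positive root of $g^{rr}\mf s^2-2g^{tr}\mf s+g^{tt}=0$ is $\mf s(t,r)=\kappa\sigma+\eps\mf s_1$, where $\mf s_1$ is tame. The negative root is $-\mf s(t,-r)$. The Mach lines of the first family are given by
\[
\der_r\mf t=\mf s(\mf t,r)\quad(-1\le r\le1),\qquad\mf t(t_0,-1)=t_0 .
\]
They define the circle map
\begin{equation}\label{return}
f(t_0):=\mf t(t_0,1)=t_0+2\bar\alpha(R,\nu)+\eps\int_{-1}^1\mf s_1(\mf t(t_0,r),r)\,dr .
\end{equation}
For small $\delta$, Lemma \ref{lem-circle} applies to $f$, and $\alpha:=\alpha(f)$ stays in a compact subset of $(0,\infty)$. The first nonresonance condition is
\begin{equation}\tag{N1}\label{N1}
\alpha\in\DC .
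\end{equation}

\begin{lemma}\label{lem-nf}
Assume \eqref{N1}. There is a substitution $\dot Z=\mcl T(W,\phi)$, made of a diffeomorphism of $\ol Q$ with new angle $\tau$ and a multiplication by positive functions, that preserves radial pairs and gives
\begin{equation}\label{nf}
\widetilde{\mcl L}(W,\phi):=\mcl T^*\mcl L\mcl T(W,\phi)=\bigl(\alpha^2W_{\tau\tau}-\Delta W+VW+\mcl B\phi,\ \ \mcl B^*W-E\phi\bigr).
\end{equation}
Here $V$ is a function, $\mcl B$ has order one, and $E$ is symmetric of order two with uniformly positive principal part. On the wall, $W$ and the conormal derivative of $\phi$ vanish. The maps and functions defining $\mcl T^{\pm1}$, $V$, $\mcl B$ and $E$ are tame. Among states satisfying \eqref{N1}, these coefficients (in $C^0$) and $\alpha$ depend on the state in a Lipschitz way.
\end{lemma}

\begin{proof}
Take $H$ from Lemma \ref{lem-circle}, with $\mu=0$. Define $\xi(\mf t(t_0,r),r):=H^{-1}(t_0)+\alpha$, so that $\xi(t,\mp1)=H^{-1}(t)\pm\alpha$. Set
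\[
\tau:=\frac{\xi(t,-r)+\xi(t,r)}{2},\qquad\varrho:=\frac{\xi(t,-r)-\xi(t,r)}{2\alpha}.
\]
Then $\tau$ is even in $r$, $\varrho$ is odd, and $\varrho(t,\pm1)=\pm1$. The map $(t,r)\mapsto(\tau,\varrho)$ is $O(\eps)$-close in $C^1$ to $(t,\bar\alpha^{-1}\int_0^r\kappa\sigma\,dr)$, so it is a diffeomorphism of $\T\times[-1,1]$. Since $\varrho/r$ is smooth, even and positive, $(t,x')\mapsto(\tau,\varrho x'/r)$ is a diffeomorphism of $\ol Q$.

The covectors $d(\tau\pm\alpha\varrho)$ are null for the principal part in \eqref{hess}. That part is therefore equal to
\[
2\pi\iint P^2(w_\varrho^2-\alpha^2w_\tau^2)\varrho^3\,d\varrho\,d\tau
\]
for a smooth positive function $P$, even in $\varrho$. Put $W:=Pw\,\varrho x'/r$ and $\phi:=\dot\vphi$. One more integration by parts turns the last integral into
\[
\int_Q\Bigl(|\nabla W|^2-\alpha^2|W_\tau|^2+\frac{P_{\varrho\varrho}+3P_\varrho/\varrho-\alpha^2P_{\tau\tau}}{P}|W|^2\Bigr).
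\]
The other terms of \eqref{hess} keep their form, and \eqref{nf} follows. The estimates follow from Lemma \ref{lem-circle}, because the construction involves only finitely many flows, compositions, inversions, products and derivatives.
\end{proof}

\subsection{A priori estimates and invertibility}\label{ss-inv}
Let $\Pi_n$ be the projection onto the Fourier modes $e^{ij\tau}$ with $|j|\le n$. We have
\[
\langle E\phi,\phi\rangle\ge C^{-1}\|\phi\|_{H^1}^2-C\|\phi\|_{L^2}^2,\qquad\|(1-\Pi_n)\phi\|_{L^2}\le n^{-1}\|\phi\|_{H^1}.
\]
So we can fix $j_1$ such that $E_1:=E+j_1\Pi_{j_1}$ is uniformly coercive on $H^1(Q)$. Since $\mcl B$ maps $H^1$ to $L^2$, the operator
\[
K:=V+\mcl BE_1^{-1}\mcl B^*
\]
is bounded and self-adjoint on radial fields in $L^2(Q)$. It is Lipschitz in the state, in operator norm.

Conjugating by the translation $\tau\mapsto\tau+\theta$ only translates the coefficients. Hence the conjugates of $\mcl B$, $E_1$, $E_1^{-1}$ and $K$ are smooth operator-valued functions of $\theta$, with $C^s$ norms at most $C_s\omega_s$. In particular, the Fourier blocks $K_{jk}$ of $K$, which act on radial fields in $L^2(\mcl D)$, satisfy
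\begin{equation}\label{decay}
\|K_{jk}\|\le C_s\omega_s(1+|j-k|)^{-s}.
\end{equation}

The Dirichlet eigenvalues of $-\Delta$ on radial fields are $\lambda_l^2$, where $\lambda_l$ is the $l$-th positive zero of the Bessel function of order one. We recall that
\begin{equation}\label{bessel}
\lambda_l=\pi(l+\tfrac14)+O(1/l).
\end{equation}
By the min-max principle, the eigenvalues of $D_j:=-\Delta+K_{jj}-\alpha^2j^2$ are
\begin{equation}\label{mu}
\mu_{jl}=\lambda_l^2-\alpha^2j^2+\beta_{jl},
\end{equation}
where $\beta_{jl}$ is bounded and Lipschitz in the state, uniformly in $j,l$. Given a large integer $j_*$, we call a state \emph{nonresonant} if it satisfies \eqref{N1} and
\begin{equation}\tag{N2}\label{N2}
|\mu_{jl}|\ge|j|^{-1/2}\qquad\text{for all }|j|>j_*,\ l\ge1.
\end{equation}

\begin{lemma}\label{lem-apriori}
Let $j_*$ be sufficiently large. Then, for every nonresonant state and every $\dot Z\in\mcl X$,
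\begin{equation}\label{apriori}
\|\dot Z\|_s\le C_s\Bigl(\|\mcl L\dot Z\|_{s+d}+\omega_s\bigl(\|\mcl L\dot Z\|_d+\|\dot Z\|_0\bigr)\Bigr).
\end{equation}
Moreover, $\ker\mcl L$ is finite dimensional and $\mcl L\mcl X=\mcl Y\cap(\ker\mcl L)^\perp$.
\end{lemma}

\begin{proof}
{\bf 1.} (Products of small divisors) Choose $T$ so that $D_j+T\ge j_*$ for $|j|\le j_*$. Put $D_j':=D_j+T$ for these $j$, and $D_j':=D_j$ otherwise. Let $\mf a_j:=\|(D_j')^{-1}\|$. Then $\mf a_j\le1/j_*$ for $|j|\le j_*$, and $\mf a_j\le|j|^{1/2}$ for $|j|>j_*$. We claim that
\begin{equation}\label{product}
\mf a_j\mf a_k\le Cj_*^{-1/2}|j-k|^3\qquad(j\ne k),
\end{equation}
with $C$ independent of $j_*$. Let $|j|\le|k|$ and $n=|j-k|$. If $|j|\le j_*$, the claim follows from $|k|\le j_*+n$. If $j_*<|j|\le n^2$, then $\mf a_j\mf a_k\le|k|\le2n^2\le2j_*^{-1/2}n^3$.

Suppose finally that $|j|>\max\{j_*,n^2\}$. Then $|k|=|j|+n\le2|j|$. Let $\lambda_l$ and $\lambda_{l'}$ be the zeros nearest to $\alpha|j|$ and $\alpha|k|$. By \eqref{N1} and \eqref{bessel},
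\[
\bigl|\alpha|j|-\lambda_l\bigr|+\bigl|\alpha|k|-\lambda_{l'}\bigr|\ge\varsigma n^{-3/2}-C/|j|\ge\tfrac12\varsigma n^{-3/2}.
\]
So, for one index $i\in\{j,k\}$, the distance from $\alpha^2i^2$ to $\{\lambda_l^2\}_{l\ge1}$ is at least $C^{-1}|j|n^{-3/2}$. This exceeds $C^{-1}j_*^{1/4}$, which dominates $\beta_{il}$. Therefore $\mf a_i\le Cn^{3/2}/|j|$, and $\mf a_j\mf a_k\le Cn^{3/2}|j|^{-1/2}$. This proves \eqref{product}.

\smallskip
{\bf 2.} (Tangential derivatives) Let $\mcl C:={\rm diag}(T\Pi_{j_*},-j_1\Pi_{j_1})$, and let $[\,\cdot\,]_s$ be the norm of $H^s(\T;L^2(\mcl D))$. Suppose that $G=(G_1,G_2)$ has $[G]_s<\infty$ for all $s$. The equation $(\widetilde{\mcl L}+\mcl C)(W,\phi)=G$ is equivalent to $\phi=E_1^{-1}(\mcl B^*W-G_2)$ together with
\[
D_j'W_j+\sum_{k\ne j}K_{jk}W_k=G'_j,\qquad G':=G_1+\mcl BE_1^{-1}G_2 .
\]
Substitute $W_j=\mf a_j^{1/2}z_j$ and apply $\mf a_j^{-1/2}(D_j')^{-1}$. We obtain $z+\mcl Rz=g$, where $\|g_j\|\le\mf a_j^{1/2}\|G_j'\|$ and
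\[
\|\mcl R_{jk}\|\le(\mf a_j\mf a_k)^{1/2}\|K_{jk}\|\le e_{j-k},\qquad e_n:=Cj_*^{-1/4}|n|^{3/2}\sup_{j-k=n}\|K_{jk}\|.
\]
By \eqref{decay}, $\sum(1+|n|)^se_n\le C_s\omega_s$, and $\sum e_n\le\frac12$ if $j_*$ is large. From here on, constants may depend on $j_*$. The $i$-fold convolution of $e$ satisfies
\[
\sum_n(1+|n|)^se_n^{*i}\le i^{s+1}2^{1-i}C_s\omega_s .
\]
Hence the Neumann series converges in $\ell^2$ with any polynomial weight, and
\begin{equation}\label{tang}
[(W,\phi)]_s\le C_s\bigl([G]_{s+1}+\omega_s[G]_1\bigr).
\end{equation}
Since $\mf a_j^{-1}\le C(1+|j|)$, the solution is unique among those with all the norms $[\,\cdot\,]_s$ finite. The equations also give $W\in H^2(Q)$ and $\phi\in H^1(Q)$, with bounds.

\smallskip
{\bf 3.} (All derivatives) Let $\widetilde{\mcl L}(W,\phi)=G$ with $G$ smooth, and with $(W,\phi)$ in the class of Step 2. Write the equations as the elliptic system
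\[
-(\der_\tau^2+\Delta)W+VW+\mcl B\phi=G_1-(1+\alpha^2)W_{\tau\tau},\qquad E\phi-\mcl B^*W=-G_2 .
\]
Its principal part and boundary conditions are decoupled. If $(W,\phi)\in H^s$, then $W_{\tau\tau}\in H^{s-1}$ by interpolation, and so $(W,\phi)\in H^{s+1}$. Thus $(W,\phi)$ is smooth. The elliptic estimate, with products handled by interpolation, is
\[
\|(W,\phi)\|_{H^{s+2}}\le C_s\bigl(\|G\|_{H^s}+\|W_{\tau\tau}\|_{H^s}+\omega_s\|(W,\phi)\|_{L^2}\bigr).
\]
For any $\eta>0$, we have $\|W_{\tau\tau}\|_{H^s}\le\eta\|W\|_{H^{s+2}}+C_{s,\eta}[W]_{s+2}$. We bound $[W]_{s+2}$ by \eqref{tang}, applied with right-hand side $G+\mcl C(W,\phi)$, and use $[\mcl C(W,\phi)]_s\le C_s\|(W,\phi)\|_{L^2}$. The Sobolev inequality and the tameness of $\mcl T$ now give \eqref{apriori}.

\smallskip
{\bf 4.} (Range) By Step 2, $(\widetilde{\mcl L}+\mcl C)^{-1}\mcl C$ is compact on $L^2$. The equation $\widetilde{\mcl L}(W,\phi)=G$ is equivalent to
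\[
\bigl(1-(\widetilde{\mcl L}+\mcl C)^{-1}\mcl C\bigr)(W,\phi)=(\widetilde{\mcl L}+\mcl C)^{-1}G,
\]
and for smooth $G$ its $L^2$ solutions are smooth by Steps 2 and 3. By the Fredholm alternative, $\ker\mcl L$ is finite dimensional, and $\mcl L\mcl X$ has codimension at most $\dim\ker\mcl L$ in $\mcl Y$. By symmetry, $\mcl L\mcl X$ is orthogonal to $\ker\mcl L$. This proves the last assertion.
\end{proof}

\begin{proposition}\label{prop-inv}
Let $\Gamma_*\subset I$ be a compact set of radii at which the conclusion of {\rm(H1)} holds. If $\delta$ is small, then $\mf L:\mcl X_e\times\R\to\mcl Y_e\times\R$ is bijective for every nonresonant state with $R\in\Gamma_*$, and
\begin{equation}\label{inverse}
\|\mf L^{-1}G\|_s\le C_s\bigl(\|G\|_{s+d}+\omega_s\|G\|_d\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We claim that $\|h\|_0\le C\|\mf Lh\|_d$, after increasing $d$. If this fails for every $\delta$, there are nonresonant states converging to some $(v_0(R),R,0)$ with $R\in\Gamma_*$, and $h_n$ with $\|h_n\|_0=1$ and $\|\mf L_nh_n\|_d\to0$. By \eqref{bordered} and \eqref{apriori}, $\|h_n\|_3$ is bounded. So a subsequence converges in $C^2$ to some $(\dot Z,\dot\nu)\ne0$ with
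\[
\mcl L_0\dot Z+\dot\nu\,\der_\nu\mcl L_0\,Z_0=0,\qquad\langle\dot Z,Z_0\rangle=0.
\]
Pairing with $Z_0$ gives $\dot\nu=0$ by (H2). Then $\dot Z=0$ by (H1), a contradiction.

Since $\mcl L$ commutes with $t\mapsto-t$, Lemma \ref{lem-apriori} shows that $\mcl L:\mcl X_e\to\mcl Y_e$ has index zero. So does $\mf L$, which differs from $\mcl L\oplus0$ by an operator of finite rank. Being injective, $\mf L$ is bijective. The claim and \eqref{apriori} give \eqref{inverse}.
\end{proof}

\subsection{The measure of the resonant radii}\label{ss-meas}
For a family $h(R)$ defined on a set $\Gamma\subset I$, put
\[
|h|_s:=\sup_{\Gamma}\|h\|_s+\sup_{R_1\ne R_2}\frac{\|h(R_1)-h(R_2)\|_s}{|R_1-R_2|}.
\]
Sets of radii are estimated in outer measure.

\begin{lemma}\label{lem-meas}
Let $j_*$ be large and $\delta$ small. Let $v$ be a family on $\Gamma$ with $|v-v_0|_d\le\delta$, and fix $\eps\in[0,\delta]$.
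\begin{itemize}
\item[(a)] The radii at which $(v(R),R,\eps)$ satisfies \eqref{N1} but not \eqref{N2} have measure at most $Cj_*^{-1/2}$, with $C$ independent of $j_*$.
\item[(b)] Suppose that each of the states $(v(R),R,\eps)$, $R\in\Gamma$, is within distance $\eta\le1$ of a nonresonant state. Then they are nonresonant outside a set of measure at most $C\eta^{1/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Let $f_R$ be the map \eqref{return}, and $\alpha(R):=\alpha(f_R)$. The function $R\mapsto f_R(t)-2\bar\alpha(R,\nu_0(R))$ has Lipschitz constant $O(\delta)$. By (H3), $|f_{R_1}(t)-f_{R_2}(t)|\ge C^{-1}|R_1-R_2|$ for all $t$. Given $\alpha_*\in\DC$, apply Lemma \ref{lem-circle}(a) to $f_{R_1}$ and $\alpha_*$. Then apply (b) of that lemma, first with $\hat f=f_{R_1}$ and then with $\hat f=f_{R_2}$. This gives
\begin{equation}\label{twist}
|R_1-R_2|\le C\bigl(|\alpha(R_1)-\alpha_*|+|\alpha(R_2)-\alpha_*|\bigr).
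\end{equation}
If \eqref{N1} holds at $R_1$ and $R_2$, we may take $\alpha_*=\alpha(R_1)$. Then \eqref{mu} gives
\begin{equation}\label{transv}
|\mu_{jl}(R_1)-\mu_{jl}(R_2)|\ge C^{-1}j^2|R_1-R_2|\qquad(|j|>j_*).
\end{equation}
So $|\mu_{jl}|<|j|^{-1/2}$ on a set of measure at most $C|j|^{-5/2}$, and this set is empty unless $l\le C|j|$. Summation proves (a).

\smallskip
{\bf 2.} In case (b), $\alpha(R)$ is within $C\eta$ of $\DC$, by Lemma \ref{lem-circle}(b). If it lies in a component $\mcl G$ of $\R\setminus\DC$, it is within $\min\{|\mcl G|,C\eta\}$ of an endpoint of $\mcl G$. By \eqref{twist}, the corresponding radii have measure at most $C\min\{|\mcl G|,\eta\}$.

The set $\R\setminus\DC$ is a union of intervals with centers $\pi l/n$ and lengths $2\varsigma n^{-5/2}$. In a bounded region, at most $Cn_0^2$ components contain such an interval with $n\le n_0$. The other components have total length at most $Cn_0^{-1/2}$. Taking $n_0=\eta^{-2/5}$, we see that \eqref{N1} fails on a set of measure at most $C\eta^{1/5}$.

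If \eqref{N1} holds and \eqref{N2} fails for $(j,l)$, comparison with the nearby nonresonant state gives
\[
|j|^{-1/2}-Cj^2\eta\le|\mu_{jl}(R)|<|j|^{-1/2}.
\]
By \eqref{transv}, all such radii have total measure at most $C\sum_j|j|\min\{\eta,|j|^{-5/2}\}\le C\eta^{1/5}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-bif}}\label{ss-NM}
{\bf 1.} For the states $(v_0(R),R,0)$, we have $\alpha=\bar\alpha(R,\nu_0(R))$. By (H3), \eqref{N1} fails for them on a set of measure $O(\varsigma)$. Choose first $\varsigma$ small and then $j_*$ large. By Lemma \ref{lem-meas}(a), there is a compact set $\Gamma_*\subset I$, with $|I\setminus\Gamma_*|$ as small as we please, on which these states are nonresonant and the conclusion of (H1) holds. It suffices to prove the proposition for almost every $R\in\Gamma_*$.

Let $v$ be a nonresonant family on a subset of $\Gamma_*$, with $|v-v_0|_{2d}\le\delta$. We use \eqref{inverse}, the identity $\mf L_1^{-1}-\mf L_2^{-1}=\mf L_1^{-1}(\mf L_2-\mf L_1)\mf L_2^{-1}$, and the composition estimates. After a last increase of $d$, they give
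\begin{equation}\label{tame}
\begin{gathered}
|\mcl F(v)|_s\le C_s(1+|v|_{s+d}),\qquad|\mf L^{\pm1}h|_s\le C_s\bigl(|h|_{s+d}+|v|_{s+d}|h|_d\bigr),\\
|\mcl F(v+h)-\mcl F(v)-\mf Lh|_d\le C|h|_{2d}^2\qquad\text{if }|h|_{2d}\le\delta .
\end{gathered}
\end{equation}
There are linear operators $\mcl J_\theta$, $\theta\ge1$, on $\mcl X_e\times\R$ with
\[
\|\mcl J_\theta h\|_{s+s'}\le C_{s,s'}\theta^{1+s'}\|h\|_s,\qquad\|h-\mcl J_\theta h\|_s\le C_{s,s'}\theta^{1-s'}\|h\|_{s+s'}.
\]
To obtain them, average the usual smoothing operators on $\ol Q$ over $O(2)$ and $t\mapsto-t$. Then restore \eqref{bc} by subtracting $\bigl((Y\cdot\be_r)|_{r=1}\,x',\ \frac12r^2\,\der_r\vphi|_{r=1}\bigr)$.

\smallskip
{\bf 2.} (Iteration) Let $\eps>0$ be small. Set
\[
d_1=2d+1,\qquad d_2=4d_1+2,\qquad\theta_0=\eps^{-1/(d_2+1)},\qquad\theta_{n+1}=\theta_n^{3/2},\qquad\Gamma_{-1}=\Gamma_* .
\]
Given $v_n$ on $\Gamma_{n-1}$, let $\Gamma_n$ be the subset on which $(v_n,R,\eps)$ is nonresonant. On $\Gamma_n$, put
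\[
h_n:=-\mf L_n^{-1}\mcl F(v_n),\qquad v_{n+1}:=v_n+\mcl J_{\theta_n}h_n .
\]
We prove by induction that
\begin{equation}\label{residual}
|\mcl F(v_n)|_d\le\theta_n^{-d_2}.
\end{equation}
This holds for $n=0$, since $|\mcl F(v_0)|_d\le C\eps$. Suppose that it holds up to $n$. For $i\le n$,
\begin{equation}\label{increment}
|v_{i+1}-v_i|_s\le C_s\theta_i^{s+1}|h_i|_0\le C_s\theta_i^{s+1-d_2}.
\end{equation}
Taking $s=2d$, we see that $|v_i-v_0|_{2d}\le\delta$ for $i\le n+1$. By \eqref{tame}, $|h_i|_s\le C_s(1+|v_i|_{s+2d})$, and therefore
\[
1+|v_{i+1}|_{s+2d}\le C_s\theta_i^{d_1}(1+|v_i|_{s+2d}).
\]
We have $\theta_0\cdots\theta_{i-1}\le\theta_i^2$, and $\theta_i$ grows faster than any exponential. Hence
\begin{equation}\label{high}
1+|v_i|_s\le C_s\theta_i^{2d_1+1}\qquad\text{for all }s,
\end{equation}
with $C_s$ independent of $i$ and $\eps$. Now $\mcl F(v_{n+1})$ equals $-\mf L_n(1-\mcl J_{\theta_n})h_n$ plus the quadratic remainder. So
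\[
|\mcl F(v_{n+1})|_d\le C_s\theta_n^{3d_1+1-s}+C\theta_n^{2d_1-2d_2}.
\]
For $s=3d_1+2+\frac32d_2$, the right-hand side is $C\theta_n^{-1}\theta_{n+1}^{-d_2}$. This proves \eqref{residual} for small $\eps$.

\smallskip
{\bf 3.} (Convergence) Interpolate between \eqref{increment} with $s=0$ and \eqref{high} with a large index. This gives $|v_{n+1}-v_n|_s\le C_s\theta_n^{2-d_2}$ for every $s$. On $\Gamma_\infty:=\bigcap\Gamma_n$, the sequence therefore converges in $C^\infty$ to a solution of $\mcl F(v;R,\eps)=0$, with $\|v-v_0\|_s\le C_s\eps^{1/2}$.

By Taylor's formula, $\mf L(v-v_0)=O(\eps)$ in every norm, where $\mf L$ is taken at $(v_0,R,0)$. Then \eqref{inverse} yields
\begin{equation}\label{final}
\|v-v_0\|_s\le C_s\eps\qquad\text{for all }s.
\end{equation}
Lemma \ref{lem-meas}(b) gives
\[
|\Gamma_*\setminus\Gamma_\infty|\le C\eps^{1/5}+C\sum_n\theta_n^{(2-d_2)/5}\le C\eps^{1/10}.
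\]

\smallskip
{\bf 4.} (Fixed radius) Let $\eps_0$ be small. Consider the pairs $(R,\eps)\in\Gamma_*\times(0,\eps_0]$ for which $\mcl F=0$ has a solution satisfying \eqref{final}. By the Arzel\`a-Ascoli theorem, they form a relatively closed set. Its complement $\mcl Z$ is thus measurable, and Step 3 gives $\iint_{\mcl Z}\eps^{-21/20}\,dR\,d\eps<\infty$. By Fubini's theorem, for almost every $R\in\Gamma_*$,
\[
|\{\eps'<\eps:(R,\eps')\in\mcl Z\}|\le C(R)\,\eps^{21/20}.
\]
So $\mcl E:=\{\eps\le\eps_0:(R,\eps)\notin\mcl Z\}$ is thick. We take $(Z_\eps,\nu_\eps)=(\eps Z,\nu)$, where $v=(Z,\nu)$. \qed

\section{Potential flows (Proof of Theorem \ref{thm-pot})}\label{sec-pot}

Throughout this section we are in case (P).

\subsection{The background solutions}
The point $(u_*,0)$ is a nondegenerate center of the analytic system \eqref{ode}. So $\bar U_a$, $L(a)$ and $\Theta(a)$ are analytic in $a\in[b_0,\rho_s)$, where $a=b_0$ gives the uniform flow. Linearizing \eqref{ode}, we find
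\begin{equation}\label{Theta0}
\Theta(b_0)^2=4\pi^2\bar c^2/b_0 .
\end{equation}
Let $y:=\Theta^{-1}\int_0^{x_1}\sigma^{-1}dx_1$, so that one period corresponds to $0\le y\le1$. Put
\[
P:=(\bar\rho\sigma)^{1/2},\qquad\mf m(a):=\int_0^1\Bigl(\frac{P_y}{P}\Bigr)^2dy-\Theta^2\int_0^1\frac{\bar\rho}{\bar c^2}\,dy .
\]

\begin{lemma}\label{lem-1d}
Neither $L$ nor $\Theta$ is constant, and $\mf m(a)\to+\infty$ as $a\to\rho_s$.
\end{lemma}

\begin{proof}
Let $e$ be the value of \eqref{energy}, and let $u_-(e)<u_+(e)$ be the extreme speeds on the orbit. As $a\to\rho_s$, we have $e\to e_s:=\mcl H(u_s)$ and $u_-\to u_s$, while $u_+$ is smooth up to $e_s$. By \eqref{ode}, both $L$ and $\Theta$ have the form
\[
\mcl I(e)=\sqrt2\int_{u_-}^{u_+}\frac{g(u)\mcl H'(u)}{\sqrt{e-\mcl H(u)}}\,du,
\]
with $g=u/(b_0(u-u_*))$ for $L$, and $g=u/(b_0(u-u_*)\sigma)$ for $\Theta$. Fubini's theorem gives Abel's identity
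\[
\int_0^e\frac{\mcl I(e')\,de'}{\sqrt{e-e'}}=\sqrt2\,\pi\int_{u_-}^{u_+}g\mcl H'\,du .
\]
If $\mcl I$ is constant, differentiation shows that $g(u_+)-g(u_-)$ is a constant multiple of $e^{-1/2}$. Then $g(u_-(e))$ is smooth up to $e_s$. This is false for $\Theta$, because $\sigma(u_s)=0$. It is false for $L$, because $g'(u_s)\ne0$ and $u_-'=1/\mcl H'(u_-)$ is unbounded.

For $u\ge u_-$ near $u_s$, we have
\[
e-\mcl H(u)\ge C^{-1}(u-u_-)(u-u_s),\qquad\frac{u(1-M^{-2})}{\sigma}\le C(u-u_s)^{1/2}.
\]
So the integrand for $\Theta$ is at most $C(u-u_-)^{-1/2}$ there, and $\Theta$ stays bounded as $a\to\rho_s$. The second term of $\mf m$ is therefore bounded. The first term is at least the square of the oscillation of $\log P$. This oscillation tends to infinity, because $P(0)\to0$ while $P$ has a fixed positive value where $\bar u=u_*$.
\end{proof}

\subsection{Floquet analysis}
Let $\chi_l$, $l\ge0$, be the normalized radial Neumann eigenfunctions of $-\Delta$ on $\mcl D$. Their eigenvalues are $0$ for $l=0$ and $\lambda_l^2$ for $l\ge1$. We expand
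\[
\dv Y=\sum_{l\ge1}z_l(x_1)\chi_l,\qquad R\vphi=\sum_{l\ge0}\Psi_l(x_1)\chi_l .
\]
The form \eqref{L0} splits. With $\Lambda=\lambda_l^2/R^2$ and $'=d/dx_1$, the mode $l\ge1$ contributes
\begin{equation}\label{modeform}
\frac1R\int_0^{NL}\Bigl(h_1z^2-\frac{z'^2}{\Lambda\bar\rho}-2h_2z\Psi+(h_3-\Lambda)\Psi^2-\Psi'^2\Bigr)dx_1 .
\end{equation}
Put $\vartheta:=z'/(\Lambda\bar\rho)$ and $\beta:=J_0/\bar c^2$. The Euler-Lagrange equations of \eqref{modeform} are equivalent to $z=\beta\Psi-\bar\rho\sigma^2\vartheta'$ and
\begin{equation}\label{floquet}
-(\bar\rho\sigma^2\vartheta')'+(\beta\Psi)'=\Lambda\bar\rho\,\vartheta,\qquad-\Psi''+\Bigl(\Lambda+\frac{\bar\rho}{\bar c^2}\Bigr)\Psi=\beta\vartheta'.
\end{equation}
The monodromy matrix of \eqref{floquet} over the period $L(a)$ is analytic in $(a,\Lambda)$. Its four eigenvalues are the \emph{multipliers}. For $a=b_0$, solutions proportional to $e^{i\xi x_1}$ exist exactly when
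\[
(\xi^2+\Lambda)(\sigma^2\xi^2-\Lambda-b_0/\bar c^2)=0.
\]
By \eqref{Theta0}, the multipliers at $a=b_0$ are thus
\begin{equation}\label{mult0}
e^{\pm L\sqrt\Lambda}\quad\text{and}\quad e^{\pm2\pi iq},\qquad\text{where }\ \Theta^2\Lambda=4\pi^2(q^2-1).
\end{equation}

\begin{lemma}\label{lem-floquet}
Fix $a_1\in(b_0,\rho_s)$. The following statements hold on $[b_0,a_1]$, with constants that do not depend on $\zeta$, $q$ or $N$.
\begin{itemize}
\item[(a)] Let $|\zeta|=1$. Let $\Lambda(a)>0$ be a continuous function such that $\zeta$ is a multiplier at $(a,\Lambda(a))$ for every $a$. Then the oscillation of $\Theta^2\Lambda$ is at most $C_*$.
\item[(b)] Let $n$ be a large integer and $q\in[n+\frac18,n+\frac38]$. There is an analytic function $\Lambda_q(a)$ such that $e^{2\pi iq}$ is a multiplier at $(a,\Lambda_q(a))$, and
\begin{equation}\label{asym}
\Theta^2\Lambda_q=4\pi^2q^2+\mf m(a)+O(1/n),\qquad(\Theta^2\Lambda_q)(b_0)=4\pi^2(q^2-1).
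\end{equation}
\item[(c)] Every $NL$-periodic solution of \eqref{floquet} satisfies $\|\Psi\|_{L^2}\le C\Lambda^{-1/2}\|\vartheta\|_{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We work with functions that are multiplied by $\zeta$ over one period. The second equation of \eqref{floquet} determines $\Psi$ from $\vartheta$. Testing it with $\ol\Psi$, we get
\begin{equation}\label{Psi}
\|\Psi'\|_{L^2}^2+(1+\Lambda)\|\Psi\|_{L^2}^2\le C\|\vartheta\|_{L^2}^2 .
\end{equation}
The same computation on $(0,NL)$ proves (c). In terms of $w=P\vartheta\in L^2(dy)$, the first equation becomes
\begin{equation}\label{hill}
\Bigl(-\der_y^2+\frac{P_{yy}}{P}-\mcl N\Bigr)w=\Theta^2\Lambda w,\qquad(\mcl Nw,w):=\Theta\int_0^L\Psi\,\beta\,\ol{\vartheta'}\,dx_1 .
\end{equation}
The operator $\mcl N$ is self-adjoint and analytic in $(a,\Lambda)$. By \eqref{Psi}, $\|\mcl N\|\le C$. Since $(\der_\Lambda\mcl Nw,w)=-\Theta\|\Psi\|_{L^2}^2$, we also have $\|\der_\Lambda\mcl N\|\le C/\Lambda$.

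If $\zeta$ is a multiplier, then \eqref{hill} shows that $\Theta^2\Lambda$ lies within a fixed distance of $\{4\pi^2q'^2:e^{2\pi iq'}=\zeta\}$. The components of this neighborhood have uniformly bounded length. This proves (a).

Now let $\zeta=e^{2\pi iq}$, with $q$ as in (b). The eigenvalue $4\pi^2q^2$ of $-\der_y^2$ is simple, with eigenfunction $w_q=e^{2\pi iqy}$. Its distance from the rest of the spectrum is at least $n$. So the operator in \eqref{hill} has a simple eigenvalue
\[
4\pi^2q^2+\int_0^1\frac{P_{yy}}{P}\,dy-(\mcl Nw_q,w_q)+O(1/n),
\]
which is analytic in $(a,\Lambda)$ and has $\Lambda$-derivative $O(1/\Lambda)$. It equals $\Theta^2\Lambda$ for exactly one $\Lambda=\Lambda_q(a)$. This function is analytic, and $\Theta^2\Lambda_q=4\pi^2q^2+O(1)$.

To compute $(\mcl Nw_q,w_q)$, take $\vartheta=w_q/P$ and let $\xi:=2\pi q/(\Theta\sigma)$ be its local wave number. The function $\beta\vartheta'/(\Lambda_q+\xi^2)$ solves the second equation of \eqref{floquet} up to an error $O(1)$. So it differs from $\Psi$ by $O(n^{-2})$ in $L^2$. Since $\xi^2/(\Lambda_q+\xi^2)=M^{-2}+O(n^{-2})$, we obtain
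\[
(\mcl Nw_q,w_q)=\Theta^2\int_0^1\frac{\beta^2}{\bar\rho M^2}\,dy+O(1/n)=\Theta^2\int_0^1\frac{\bar\rho}{\bar c^2}\,dy+O(1/n).
\]
Together with $\int P_{yy}/P=\int(P_y/P)^2$, this gives the first formula of \eqref{asym}. At $a=b_0$, $w_q$ is an exact eigenfunction, and the dispersion relation gives the second formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pot}}
Fix nondegenerate compact intervals $A\subset(b_0,\rho_s)$ and $I_0\subset(0,\infty)$. It suffices to show that, for almost every $R\in I_0$, some $a\in A$ has the property stated in the theorem. Indeed, we can then let $A$ and $I_0$ run over the intervals with rational endpoints.

\smallskip
{\bf 1.} (The bifurcation curves) By Lemma \ref{lem-1d}, we can fix $a_1\ge\max A$ with $\mf m(a_1)\ge\mf m(b_0)+2$. By \eqref{asym}, for large $n$ and all $q\in[n+\frac18,n+\frac38]$,
\begin{equation}\label{osc}
(\Theta^2\Lambda_q)(a_1)-(\Theta^2\Lambda_q)(b_0)\ge1 .
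\end{equation}
The analytic function $\Theta$ is not constant on $A$. So, for $R\in I_0$, the function $R\sqrt{\Lambda_q}$ maps $A$ onto an interval of length at least $n/C$ contained in $(0,Cn)$. For large $n$, this interval contains some $\lambda_k$, by \eqref{bessel}. We fix such an $n$, large enough for Step 4 as well. Then there is $k_0$, independent of $q$, such that
\begin{equation}\label{cover}
I_0\subset\bigcup_{k\le k_0}R_k(A),\qquad R_k(a):=\frac{\lambda_k}{\sqrt{\Lambda_q(a)}}.
\end{equation}
The functions $R_k$ are not constant. On the curve $R=R_k(a)$, the mode $l$ has $\Lambda=\varkappa\Lambda_q(a)$, where $\varkappa:=\lambda_l^2/\lambda_k^2$.

\smallskip
{\bf 2.} (Choice of the period) Consider the finitely many pairs $(k,l)$ with $k\le k_0$, $l\ne k$ and $\varkappa\le C_*$. For each of them, the function
\[
\mf q(q):=\sqrt{1+\varkappa(q^2-1)}
\]
has $\mf q''=\varkappa(1-\varkappa)/\mf q^3\ne0$. We count the integers $j$ with $j/N\in[n+\frac18,n+\frac38]$ and $N\mf q(j/N)\in\Z$, by Jarn\'ik's argument \cite{Jarnik}. Three such integers in an interval of length $D$ give a nondegenerate lattice triangle with vertices $(j,N\mf q(j/N))$. Its area is at least $\frac12$ and at most $CD^3/N$. Hence there are only $O(N^{2/3})$ such integers. For large $N$, we can therefore fix $q\in[n+\frac18,n+\frac38]$ such that
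\begin{equation}\label{arith}
Nq\in\Z,\qquad N\mf q(q)\notin\Z\quad\text{for all these pairs }(k,l).
\end{equation}

\smallskip
{\bf 3.} (The kernel) Fix $k\le k_0$ and let $R=R_k(a)$, $b_0\le a\le a_1$. We determine the even $NL$-periodic solutions in each mode.

Let $l\ge1$ and $l\ne k$. Suppose that an $N$-th root of unity $\zeta$ is a multiplier of mode $l$ for infinitely many $a$. By analyticity, it is one for all $a$. Lemma \ref{lem-floquet}(a) and \eqref{osc} then give $\varkappa\le C_*$. At $a=b_0$, \eqref{mult0} and \eqref{asym} give $\zeta=e^{\pm2\pi i\mf q(q)}$, which contradicts \eqref{arith}. So mode $l$ has no nonzero $NL$-periodic solution, except for finitely many $a$.

Let $l=k$. The two distinct numbers $e^{\pm2\pi iq}$ are multipliers for all $a$. At $a=b_0$, the other two multipliers are not roots of unity. By analyticity, the $NL$-periodic solutions form a two-dimensional space, except for finitely many $a$. The reflection $x_1\mapsto-x_1$ of $(z,\Psi)$ interchanges the two Floquet solutions. So the even solutions form a line, which depends smoothly on $a$. Let $Z_0$ span it. Then $\der_tY_0\not\equiv0$, since $\vartheta=0$ would imply $\Psi=z=0$.

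Let $l=0$. The equation is $\Psi''+h_3\Psi=0$, the linearization of the one-dimensional problem. For $a>b_0$, its solutions are spanned by the odd function $\bar\Phi'$ and the even function $\der_a\bar\Phi$. We have
\[
\der_a\bar\Phi(x_1+NL)=\der_a\bar\Phi(x_1)-N\frac{dL}{da}\,\bar\Phi'(x_1).
\]
By Lemma \ref{lem-1d}, $\der_a\bar\Phi$ is $NL$-periodic for only finitely many $a$.

Hence the even kernel of $\mcl L_0$ is spanned by $Z_0$ for all but countably many $a$.

\smallskip
{\bf 4.} (Transversality) On the curve $R=R_k(a)$,
\[
\bar\alpha=\frac{2\pi R}{N\Theta}=\frac{2\pi\lambda_k}{N\sqrt{\Theta^2\Lambda_q}},
\]
and this is not constant, by \eqref{osc}. Remove from $A$ the finitely many critical points of $R_k$ and of this function, and the finitely many exceptional points for $l=k$. On any compact interval of what remains, $R_k$ has a smooth inverse $a=\nu_0(R)$, and (H1) and (H3) hold.

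Differentiating $\mcl L_0Z_0=0$ along the curve and pairing with $Z_0$, we get
\[
\langle\der_a\mcl L_0\,Z_0,Z_0\rangle=-\frac{dR_k}{da}\langle\der_R\mcl L_0\,Z_0,Z_0\rangle .
\]
Since $Z_0$ lies in the kernel, only the dependence of \eqref{modeform} on $\Lambda$ contributes to the $R$-derivative. Thus
\[
\langle\der_R\mcl L_0\,Z_0,Z_0\rangle=-\frac{2\Lambda_q}{R^2}\int_0^{NL}(\bar\rho\vartheta^2-\Psi^2)\,dx_1 .
\]
By Lemma \ref{lem-floquet}(c), this is nonzero if $n$ is large, whatever $k$ and $N$ are. So (H2) holds.

Proposition \ref{prop-bif} now applies on countably many intervals, which cover $I_0$ up to a finite set by \eqref{cover}. The resulting flows are irrotational, because $\ell=0$ and $\mcl P_Y=0$ in \eqref{ansatz} and \eqref{EL}. \qed

\section{Nonzero vorticity flows (Proof of Theorem \ref{thm-vor})}\label{sec-vor}

\subsection{The eigenvalue problem on the cross section}
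In case (C), the coefficients in \eqref{L0} are independent of $t$, and $\bar\rho=b$. Therefore
\begin{equation}\label{L0col}
\mcl L_0=\kappa^{-1}{\rm diag}(b^{-1},1)\bigl(\mcl S(R)+\kappa^2\der_t^2\bigr),
\end{equation}
where
\[
\mcl S(R)(Y,\vphi):=\bigl(b(\mcl AY-R\mcl M^*\vphi),\ \ \Delta\vphi+R^2h_3\vphi-R\mcl MY\bigr).
\]
Here $\mcl A$ is the operator defined by the first three terms of \eqref{L0}. On radial fields, its principal part is $-h_1\Delta$. With the domain given by $H^2(\mcl D)$ and \eqref{bc}, $\mcl S(R)$ is self-adjoint for the norm $(\int b^{-1}|Y|^2+\vphi^2)^{1/2}$ and has compact resolvent. It is a polynomial in $R\in\R$, and only its lower order terms depend on $R$.

We use Rellich's theorem \cite[Theorem VII.3.9]{Kato}. It states that, for a self-adjoint holomorphic family with fixed domain and compact resolvent, all the eigenvalues and an orthonormal basis of eigenvectors can be represented by analytic functions on the real parameter interval. We call these eigenvalue functions \emph{branches}.

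The spectrum of $\mcl S(0)$ consists of the eigenvalues of $b\mcl A$ and of the nonpositive Neumann eigenvalues of $\Delta$. The former tend to $+\infty$. They are simple, because an eigenfunction is determined by its derivative at $r=1$. Let $\Lambda_1,\Lambda_2,\dots$ be the branches that are positive at $R=0$, numbered so that $\Lambda_1(0)<\Lambda_2(0)<\cdots$.

\begin{lemma}\label{lem-branches}
\begin{itemize}
\item[(a)] No branch vanishes identically.
\item[(b)] $\Lambda_l'(R)>0$ for all $R>0$ and $l\ge1$.
\item[(c)] For infinitely many $k$, no branch other than $\Lambda_k$ coincides identically with $j^2\Lambda_k$ for any integer $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a branch, with normalized eigenvector $(Y,\vphi)$. Then
\[
\Lambda'=2R\int h_3|\vphi|^2-2\,{\rm Re}\int\ol\vphi\,\mcl MY .
\]
Test the second component of the eigenvalue equation with $\ol\vphi$. This gives
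\begin{equation}\label{HF}
R\Lambda'=2\int_{\mcl D}\bigl(\Lambda|\vphi|^2+|\nabla\vphi|^2\bigr).
\end{equation}
Writing $Y=y\be_r$, we also have
\begin{equation}\label{Mform}
\mcl MY=\frac{h_2}{r\omega}\,(r\omega y)',\qquad\omega(r):=\exp\int_0^r\frac{{\bf g}_2\cdot\be_r}{h_2}\,dr .
\end{equation}
In particular, $\mcl M$ is injective.

(a) Let $\Lambda\equiv0$ and $R>0$. By \eqref{HF}, $\vphi$ is constant. The second equation then gives $\mcl MY=Rh_3\vphi$. Multiply by $r\omega/h_2$ and integrate over $(0,1)$. Since $y(1)=0$, \eqref{Mform} gives $\vphi=0$. Then $Y=0$, a contradiction.

(b) For $R>0$, $\vphi=0$ would imply $\mcl MY=0$, and so $Y=0$. Hence \eqref{HF} shows that $\Lambda_l'>0$ wherever $\Lambda_l>0$. Since $\Lambda_l(0)>0$, this proves (b).

(c) At $R=0$, the eigenvector of $\Lambda_l$ is $(Y_l,0)$. For small $R$, the second equation gives
\[
\vphi=-R(\Lambda_l(0)-\Delta)^{-1}\mcl MY_l+O(R^2),
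\]
with the Neumann resolvent. By \eqref{HF},
\[
\Lambda_l(R)=\Lambda_l(0)+c_lR^2+O(R^3),\qquad c_l:=\bigl((\Lambda_l(0)-\Delta)^{-1}\mcl MY_l,\mcl MY_l\bigr)>0 .
\]
The sequence $c_l$ is bounded, because $\Lambda_l(0)\ge\Lambda_1(0)$ and $\|\mcl MY_l\|_{(H^1)^*}\le C\|Y_l\|_{L^2}$. Given any $k_1$, choose $k\ge k_1$ with $c_k>\frac12\sup_{l\ge k_1}c_l$.

We check that this $k$ has the required property. The case $j=0$ is (a). The case $j=1$ follows from the simplicity of $\Lambda_k(0)$. If a branch coincides with $j^2\Lambda_k$ for some $j\ge2$, it is $\Lambda_l$ for some $l>k$. Then $c_l=j^2c_k\ge4c_k$, which contradicts the choice of $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-vor}}
Let $k$ be as in Lemma \ref{lem-branches}(c), and put $\nu_0(R):=\sqrt{\Lambda_k(R)}$. By analyticity, the following holds for all but countably many $R>0$:
\begin{itemize}
\item[(i)] $\Lambda_k(R)$ is a simple eigenvalue, and its eigenvector $(Y_k,\vphi_k)$ has $Y_k\ne0$;
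\item[(ii)] $j^2\Lambda_k(R)$ is not an eigenvalue of $\mcl S(R)$ for $j=0,2,3,\dots$.
\end{itemize}
Condition (i) defines an open set. Let $I$ be a compact interval in it. On $I$, the eigenvector can be chosen real, and it is smooth in $(R,x')$ by elliptic regularity. Set $Z_0:=(Y_k,\vphi_k)\cos t$.

We verify the hypotheses of Proposition \ref{prop-bif}. Expansion in $\cos jt$, together with \eqref{L0col}, (i) and (ii), gives (H1). Next,
\[
\langle\der_\kappa\mcl L_0\,Z_0,Z_0\rangle=-2\int_Q\bigl(b^{-1}|Y_0|^2+\vphi_0^2\bigr)\ne0,
\]
which is (H2). Finally, $\bar\alpha=\sqrt{\Lambda_k(R)}\int_0^1\sigma\,dr$, so (H3) follows from Lemma \ref{lem-branches}(b).

Countably many such intervals cover $(0,\infty)$ up to a countable set. Hence, for almost every $R$, Proposition \ref{prop-bif} gives a family of solutions for each of the infinitely many $k$. Their periods are $2\pi R/\sqrt{\Lambda_k(R)}+O(\eps)$, and $\Lambda_k(R)\ge\Lambda_k(0)\to\infty$. The assertions on $S$, $\mcl K$ and the angular momentum density are built into \eqref{ansatz}. \qed

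\appendix
\section{Proof of Lemma \ref{lem-circle}}\label{app}

Part (a) is a form of the local conjugacy theorem of Arnold and Moser. We reproduce the argument of Herman \cite{Herman}, in order to have estimates that are uniform in $\alpha\in\DC$. The Schwarzian derivative $\Sch f=(\log f')''-\frac12((\log f')')^2$ satisfies
\[
\Sch(f\circ H)=((\Sch f)\circ H)H'^2+\Sch H .
\]
Let $\langle w\rangle$ denote the mean of $w$, and put $\delta_\alpha w:=w(\cdot+2\alpha)-w$. On functions of mean zero, $\delta_\alpha^{-1}$ maps $H^s(\T)$ to $H^{s-3/2}(\T)$ with norm at most $1/\varsigma$.

\smallskip
{\bf 1.} Let $\langle g\rangle=0$ and $\|g\|_{H^2}\le1$. Define $H$ by $H(0)=0$ and $H'=e^g/\langle e^g\rangle$. Choose the constant $c_0$ so that $\Xi:=((\Sch f)\circ H+c_0)H'^2$ has mean zero. Define $\tilde g$, of mean zero, by
\[
\tilde g''=\tfrac12\bigl(g'^2-\langle g'^2\rangle\bigr)+\delta_\alpha^{-1}\Xi .
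\]
For integers $s\ge2$, the product and composition estimates give
\begin{equation}\label{herman}
\|\tilde g\|_{H^{s+1/2}}\le C_s\Bigl(\|f'-1\|_{C^{s+2}}+\bigl(\|f'-1\|_{C^3}+\|g\|_{H^2}\bigr)\|g\|_{H^s}\Bigr).
\end{equation}
If $\delta_0$ is small, $g\mapsto\tilde g$ is a continuous compact map of the ball $\|g\|_{H^2}\le2C_2\|f'-1\|_{C^4}$ into itself. By Schauder's theorem it has a fixed point $g$. The map gains half a derivative, so $g$ is smooth. Interpolating $\|g\|_{H^s}$ between $H^2$ and $H^{s+1/2}$ in \eqref{herman}, we get $\|g\|_{H^{s+1/2}}\le C_s\|f'-1\|_{C^{s+2}}$. This gives the bounds on $H$ in (a).

At the fixed point, $\delta_\alpha\Sch H=\Xi$. So the circle map $f_*(t):=H(H^{-1}(t)+2\alpha)$ has $\Sch f_*=\Sch f+c_0$. The positive periodic functions $y=(f')^{-1/2}$ and $y_*=(f_*')^{-1/2}$ satisfy $y''=-\frac12(\Sch f)y$ and $y_*''=-\frac12(\Sch f_*)y_*$. Hence
\[
\bigl(y_*^2(y/y_*)'\bigr)'=\tfrac12c_0\,yy_* .
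\]
Integration over $\T$ gives $c_0=0$. A second integration shows that $y/y_*$ is constant. Since $f'$ and $f_*'$ both have mean one, $f_*-f$ is a constant $\mu$. This proves (a).

\smallskip
{\bf 2.} The rotation number of a circle map lies between the extreme values of its displacement. Applied to $H^{-1}\circ\hat f\circ H$, this gives a point $t$ with $\hat f(H(t))=H(t+2\alpha(\hat f))$. At the point $H(t)$,
\[
\hat f-f-\mu=H(t+2\alpha(\hat f))-H(t+2\alpha).
\]
Since $\frac12\le H'\le2$, (b) follows.

\smallskip
{\bf 3.} Write $\alpha_i=\alpha(f_i)$ and $H_1^{-1}\circ H_2={\rm id}+w$. Then $w(0)=0$ and
\[
\delta_{\alpha_2}w=(H_1^{-1}\circ f_2-H_1^{-1}\circ f_1)\circ H_2+2\alpha_1-2\alpha_2 .
\]
The first term on the right is $O(\|f_1-f_2\|_{C^{s+3}})$ in $C^{s+3}$, and the constant only cancels its mean. Inverting $\delta_{\alpha_2}$ proves (c). \qed

\end{document}
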